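\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\widehat H_\hbar}
\newcommand{\haus}{\mathcal H}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\begin{document}

\title{Negativity sets and Airy scaling of Wigner functions of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_\psi$ be the Wigner function of a single eigenfunction of $-\frac{\hbar^2}{2}\Delta+V$ at a regular energy $E$, where $V$ is confining. Nothing is assumed about the classical flow or the shape of the energy surface $\Sigma_E$. For real analytic $V$ we prove a phase space counterpart of the Donnelly--Fefferman theorem: $W_\psi$ is negative on a fixed proportion of the classically allowed region, and its nodal set there has measure at least $c\hbar^{-1}$, with a matching upper bound when $V$ is uniformly analytic. For smooth $V$ we prove that every $W_\psi$ has Airy scaling across $\Sigma_E$ in the weak sense, and that its negative part has mass at least $c\,r^{3/4}\hbar^{-1/2}$ within depth $r\ge L\hbar^{2/3}$ of $\Sigma_E$. This bound is sharp and answers a positivity question of Hanin and Zelditch. The main tools are the center generating function of the flow and a Christoffel function which flattens $W_\psi$ without changing its sign.
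\end{abstract}

This article studies the sign of the Wigner function of one eigenfunction of a Schr\"odinger operator
\[
\Hh=-\frac{\hbar^2}{2}\Delta+V(x)\quad\text{on }L^2(\R^d),
\]
where $V$ is smooth and real and $V(x)\to\infty$ as $|x|\to\infty$. We write $z=(x,\xi)$ and $H(z)=\frac12|\xi|^2+V(x)$. The energy surface, the allowed region and its outer layer of depth $r$ are
\[
\Sigma_E=\{H=E\},\qquad B_E=\{H<E\},\qquad A_{E,r}=\{E-r<H<E\}.
\]
Fix a compact interval $I\subset(\min V,\infty)$ containing no critical value of $V$. Throughout, an \emph{eigenfunction} is a function $\psi$ with
\[
\Hh\psi=E\psi,\qquad \|\psi\|_{L^2}=1,\qquad E\in I .
\]
Its Wigner function is the real function
\[
W_\psi(x,\xi)=(2\pi\hbar)^{-d}\int_{\R^d}\psi\Big(x+\frac v2\Big)\overline{\psi\Big(x-\frac v2\Big)}\,e^{-iv\cdot\xi/\hbar}\,dv .
\]

Hanin and Zelditch showed that the Wigner function of an eigenspace projection of the isotropic oscillator has an Airy profile at distance $\hbar^{2/3}$ from $\Sigma_E$ \cite{HZ20}. In \cite{HZ22} they extended this to smoothed spectral sums for strictly convex $H$. There they also asked whether the individual terms $W_\psi$ are nonnegative in an $\hbar^{2/3}$-tube around $\Sigma_E$, and observed that the negativity sets of these functions had not been investigated. Hudson's theorem \cite{Hu,SC} shows that the negativity set of a non-Gaussian state is nonempty, but it says nothing about its size or position.

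Our purpose is to find the order of magnitude of this set and of the nodal set, and the least mass that the negative part can have. The results hold for every eigenfunction, with no convexity and no hypothesis on the dynamics. Below, $\haus^{k}$ is Hausdorff measure.

\begin{theo}\label{MAIN}
Suppose that $V$ is real analytic, and let $r>0$. There are $c,\hbar_0>0$ such that, for $\hbar\le\hbar_0$, every eigenfunction satisfies
\begin{equation}\label{OSC}
\begin{gathered}
\Vol\big(U\cap\{W_\psi<0\}\big)\ge c,\qquad \Vol\big(U\cap\{W_\psi>0\}\big)\ge c,\\
\haus^{2d-1}\big(U\cap\{W_\psi=0\}\big)\ge c\,\hbar^{-1}
\end{gathered}
\end{equation}
with $U=A_{E,r}$. Suppose in addition that
\begin{equation}\label{UNIF}
|\partial^\gamma V(x)|\le C^{|\gamma|+1}\gamma!\,(1+|V(x)|)\qquad\text{for all $x$ and $\gamma$}.
\end{equation}
Then
\begin{equation}\label{YAU}
c\,\hbar^{-1}\le \haus^{2d-1}\big(B_E\cap\{W_\psi=0\}\big)\le C\,\hbar^{-1}.
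\end{equation}
\end{theo}

Condition \eqref{UNIF} holds, for example, for polynomials with positive definite leading part. The proof of \eqref{OSC} produces on the order of $\hbar^{-2d}$ disjoint balls of each sign, with radius of order $\hbar$. This is far below the Planck length $\hbar^{1/2}$ (compare \cite{Zu}).

Theorem \ref{MAIN} is not accessible to asymptotic expansions in powers of $\hbar$. When $d\ge2$ an eigenfunction may concentrate on one closed orbit, and $W_\psi$ can then be $O(\hbar^\infty)$ outside a set of vanishing volume (Section \ref{ISOHO}). The sign has to be controlled where the function is exponentially small.

The second theorem locates the oscillations. Recall that a \emph{semiclassical measure} is a weak limit $\mu$ of $W_\psi$ along a sequence of eigenfunctions with $\hbar\to0$ and $E=E_\hbar\to E_0$.

\begin{theo}\label{LOCAL}
Suppose that $V$ is real analytic, and consider a sequence of eigenfunctions with semiclassical measure $\mu$. Let $U$ be an open set containing a point
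\[
z_0=\tfrac12(w_++w_-)\notin\Sigma_{E_0},\qquad w_\pm\in\supp\mu .
\]
Then \eqref{OSC} holds for some $c>0$ and all small $\hbar$ in the sequence. If $\supp\mu=\Sigma_{E_0}$, this applies to every nonempty open set $U\subset B_{E_0}$.
\end{theo}

The last statement covers quantum ergodic sequences, for which $\mu$ is the Liouville measure \cite{HMR}. Their Wigner functions tend weakly to zero in $B_{E_0}$, and yet they are negative on a positive proportion of every ball there.

\subsection{Airy scaling and negative mass for individual eigenfunctions}
The next two results need only $V\in C^\infty$. Put
\[
\kappa(x,\xi)=\tfrac12\big(|\nabla V(x)|^2+\langle \nabla^2V(x)\xi,\xi\rangle\big)^{1/3},
\]
using the real cube root, so that $\kappa^3$ is smooth and may have either sign. For $\theta\in\mathcal S(\R)$ define the smooth function
\begin{equation}\label{THETAK}
\theta_\kappa(z)=\int_\R\theta(\kappa(z)s)\Ai(s)\,ds=\frac1{2\pi}\int_\R\hat\theta(\tau)\,e^{-i\kappa(z)^3\tau^3/3}\,d\tau .
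\end{equation}
At zeros of $\kappa$ its value is $\theta(0)$.

\begin{theo}\label{AIRY}
Let $a\in C_c^\infty(\R^{2d})$ and $\theta\in\mathcal S(\R)$. Uniformly over all eigenfunctions,
\[
\int a\;\theta\Big(\frac{H-E}{\hbar^{2/3}}\Big)\,W_\psi\,dz=\int a\,\theta_\kappa\,W_\psi\,dz+O(\hbar^{2/3}).
\]
In particular, along a sequence with semiclassical measure $\mu$ the left side tends to $\int a\,\theta_\kappa\,d\mu$.
\end{theo}

Thus the Airy profile does not come from averaging over the spectrum. Every eigenfunction has the same profile across $\Sigma_E$, with width $\kappa\hbar^{2/3}$, and only its distribution along $\Sigma_E$ depends on $\psi$. The statement is necessarily a weak one, since for $d\ge2$ the function $W_\psi$ can be negative at points of $\Sigma_E$ itself (Section \ref{ISOHO}).

\begin{theo}\label{MASS}
There are $c,L,\hbar_0>0$ such that, for $\hbar\le\hbar_0$ and $L\hbar^{2/3}\le r\le1$, every eigenfunction satisfies
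\[
\int_{A_{E,r}}\max(-W_\psi,0)\,dz\ \ge\ c\,r^{3/4}\,\hbar^{-1/2}.
\]
\end{theo}

The bound is attained, up to the constant, in every dimension and for every such $r$ (Section \ref{ISOHO}). With $r=L\hbar^{2/3}$ it answers the question of \cite{HZ22}: for small $\hbar$, no eigenfunction has a nonnegative Wigner function on the tube of that width. With $r=1$ it gives $\|W_\psi\|_{L^1}\ge c\hbar^{-1/2}$.

Since $\|W_\psi\|_{L^2}^2=(2\pi\hbar)^{-d}$, Theorem \ref{MASS} also shows that the negativity set in $B_E$ has volume at least $c\hbar^{d-1}$. For $d\ge2$ we do not know whether \eqref{OSC} remains true without analyticity.

\subsection{Outline of the proofs}
For Theorems \ref{AIRY} and \ref{MASS} we test $W_\psi$ against functions $a\,e^{i(S_t+tE)/\hbar}$, where $S_t$ is the phase of the Weyl symbol of the propagator. The pairing is almost independent of $t$ (Proposition \ref{CONSERVE}). Times of order $\hbar^{1/3}$ give the Airy law. Averaging over times of order $\sqrt r$ gives a test function with small supremum whose pairing with $W_\psi$ is of order one, and this forces the negative mass to be large.

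For Theorems \ref{MAIN} and \ref{LOCAL} we use that the local frequencies of $W_\psi$ at $z_0$ correspond to chords of $\Sigma_E$ with midpoint $z_0$. If $z_0\notin\Sigma_E$, no such chord is short. For analytic $V$ this gives a spectral gap with exponentially small error. In Section \ref{GAP} we multiply a function $f$ with a spectral gap by the reciprocal of a Christoffel function for the weight $|f|$. The product has the same sign as $f$ and retains half the gap, and its supremum is comparable to its mean absolute value. Its sign changes can then be counted directly.

\subsection{Earlier results}
The description of Wigner functions by chords, and the Airy profile for integrable systems, are due to Berry \cite{Be77}. Spectral sums are treated in \cite{Be89,O98,DLMS,HZ20,HZ22}, and orbital coherent states of the oscillator in \cite{Lo}. The phase $S_t$ is Marinov's center generating function \cite{Mar}, which is also the basis of \cite{Be89,O98}. Kenfack and \.Zyczkowski \cite{KZ} observed numerically that the negative mass of the $n$th Hermite function grows like $\sqrt n$. Zero sets of Wigner functions are studied in \cite{GJM,ACDP}, with emphasis on when they are empty or bounded.

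For Laplace eigenfunctions of analytic metrics, the analogues of \eqref{OSC} and \eqref{YAU} are theorems of Donnelly and Fefferman \cite{DF}. See \cite{Jin} for Schr\"odinger eigenfunctions, and \cite{Log} for the nodal lower bound with smooth metrics. These lower bounds rest on a second order elliptic equation. The corresponding equation for $W_\psi$ has second order only when $V$ is quadratic, and in general it is nonlocal. Sign changes forced by a spectral gap alone go back to Sturm and Hurwitz; see \cite{EN} in one dimension. The higher dimensional bounds of \cite{St} involve the ratio of the $L^1$ and $L^\infty$ norms, which in our setting can be a power of $\hbar$. Our proof of the upper bound in \eqref{YAU} follows the complexification method of \cite{DF}.

\section{Background on classical mechanics and coherent states}\label{BACKGROUND}

Constants may depend on $V$ and $I$, but not on $\hbar$, $E$ or $\psi$. We always take $\hbar$ small. Let $\Phi^t$ be the Hamiltonian flow of $H$, and put $J(x,\xi)=(\xi,-x)$.

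\begin{lem}\label{CLASSICAL}
\begin{enumerate}
\item[(i)] There is $k>0$ such that $\int\kappa^3d\mu\ge k$ for every $\Phi^t$-invariant probability measure $\mu$ on $H^{-1}(I)$.
\item[(ii)] For $w\in\Sigma_E$ we have $H\big(\frac12(\Phi^tw+\Phi^{-t}w)\big)=E-4\kappa(w)^3t^2+O(t^4)$.
\item[(iii)] For $E\in I$, every point of $B_E$ is the midpoint of two points of $\Sigma_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Along the flow, $\frac{d^2}{dt^2}V=8\kappa^3-2|\nabla V|^2$. Hence $\int\kappa^3d\mu=\frac14\int|\nabla V|^2d\mu$. If this vanished, the orbits in $\supp\mu$ would be bounded straight lines. They would then be equilibria, and $I$ would contain a critical value. Weak compactness of the set of invariant measures gives (i).

The midpoint in (ii) is $w+\frac{t^2}2\ddot w+O(t^4)$, where $\ddot w=(-\nabla V,-\nabla^2V\,\xi)$. Since $dH(\ddot w)=-8\kappa^3$, (ii) follows.

A point $z\in B_E$ is enclosed by some component $\Gamma$ of $\Sigma_E$. The connected hypersurfaces $\Gamma$ and $2z-\Gamma$ both enclose $z$, so if they were disjoint they would be strictly nested. They enclose equal volumes, so they meet. This proves (iii).
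\end{proof}

Write $W_{f,g}$ for the sesquilinear Wigner transform, so that $W_\psi=W_{\psi,\psi}$, and $\Op$ for the Weyl quantization. We use the following standard facts \cite[Chapters 1--2]{Fo}:
\begin{equation}\label{MOYAL}
\begin{gathered}
|W_{f,g}|\le(\pi\hbar)^{-d}\|f\|\|g\|,\qquad \int b\,W_\psi=\langle\Op(b)\psi,\psi\rangle,\\
\int W_\psi\overline{W_{f,g}}=(2\pi\hbar)^{-d}\langle\psi,f\rangle\overline{\langle\psi,g\rangle}.
\end{gathered}
\end{equation}
For $w=(q,p)$ let
\[
g_w(x)=(\pi\hbar)^{-d/4}e^{ip\cdot(x-q)/\hbar-|x-q|^2/2\hbar},\qquad T\psi(w)=\langle\psi,g_w\rangle .
\]
For a unit vector $\psi$ we have $|T\psi|\le1$ and $\int|T\psi|^2=(2\pi\hbar)^d$. Moreover,
\begin{equation}\label{EXPAND}
W_\psi=(2\pi\hbar)^{-2d}\iint T\psi(w)\overline{T\psi(w')}\;W_{g_w,g_{w'}}\,dw\,dw' .
\end{equation}
A Gaussian integral gives, with $m=\frac12(w+w')$ and a real constant $\alpha$ depending on $w,w',\hbar$,
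\begin{equation}\label{CROSS}
W_{g_w,g_{w'}}(z)=(\pi\hbar)^{-d}e^{i\alpha}\,e^{-(z-m)^2/\hbar}\,e^{iz\cdot J(w-w')/\hbar}.
\end{equation}

For an eigenfunction and a bounded Lipschitz function $\varphi$, Agmon's identity reads
\[
\tfrac{\hbar^2}2\|\nabla(e^{\varphi/\hbar}\psi)\|^2+\int\big(V-E-\tfrac12|\nabla\varphi|^2\big)e^{2\varphi/\hbar}|\psi|^2=0 .
\]
Take $\varphi=\min(|x|,j)$ and let $j\to\infty$. This gives the first estimate below, and the second follows by Cauchy--Schwarz:
\begin{equation}\label{AGMON}
\|e^{|x|/\hbar}\psi\|+\|e^{|x|/\hbar}\hbar\nabla\psi\|\le e^{C/\hbar},\qquad |T\psi(q,p)|\le e^{(C-|q|)/\hbar}.
\end{equation}
In particular $\|x\psi\|\le C$. Also $\|\hbar\nabla\psi\|^2\le2(E-\min V)$, and therefore
\begin{equation}\label{MOMENT}
(2\pi\hbar)^{-d}\int|w|^2|T\psi(w)|^2\,dw\le C .
\end{equation}
It follows that every sequence of eigenfunctions with $\hbar\to0$ has a subsequence with a semiclassical measure $\mu$ of total mass one. This measure is supported on $\Sigma_{E_0}$, is invariant under $\Phi^t$, and is also the weak limit of $(2\pi\hbar)^{-d}|T\psi|^2dw$. See \cite[Chapters 5 and 13]{Zw}.

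\begin{lem}\label{BUMP}
There are $c_0>0$ and $a_0\in C_c^\infty(\{\kappa>0\})$, with $0\le a_0\le1$, such that $\int a_0W_\psi\ge c_0$ for all eigenfunctions with $\hbar$ small.
\end{lem}

\begin{proof}
Take $a_0=1$ on $H^{-1}(I)\cap\{\kappa^3\ge k/2\}$. By Lemma \ref{CLASSICAL}(i), every semiclassical measure gives this set mass at least $2c_0:=k/(2\max_{H^{-1}(I)}\kappa^3)$. A sequence violating the conclusion would therefore have no subsequence with a semiclassical measure.
\end{proof}

\section{Oscillating test functions and the proofs of Theorems \ref{AIRY} and \ref{MASS}}

We begin with the usual wave packet bound for Fourier integral operators, in the form we need.

\begin{lem}\label{SCHUR}
Let $S$ range over a bounded set of real functions in $C_c^\infty(\R^{2d})$ with $\|\nabla^2S\|\le1$. Then, for $\|\psi\|\le1$ and $a\in\mathcal S(\R^{2d})$,
\[
\Big|\int a\,e^{iS/\hbar}\,W_\psi\,dz\Big|\le C\|a\|_{C^{2d+1}} .
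\]
\end{lem}

\begin{proof}
Put $k(w,w')=\int ae^{iS/\hbar}W_{g_w,g_{w'}}\,dz$. Insert \eqref{CROSS}, substitute $z=m+\sqrt\hbar\,y$, and separate off the linear part of $S$ at $m$. The remaining phase has $y$-derivatives of size $O(1+|y|)$. Integration by parts gives
\[
|k(w,w')|\le C\|a\|_{C^{2d+1}}\big(1+\hbar^{-1/2}|J(w-w')+\nabla S(m)|\big)^{-2d-1}.
\]
With either of $w,w'$ fixed, the map from the other one to $J(w-w')+\nabla S(m)$ is injective and has Jacobian at least $2^{-2d}$. So the integral of $|k|$ in either variable is at most $C\hbar^d\|a\|_{C^{2d+1}}$. Apply Schur's test to \eqref{EXPAND}.
\end{proof}

\subsection{An almost conserved quantity}
Define a function on $T^*\R^{2d}$ by
\[
\ell(z,\zeta)=\tfrac12\big(H(z+\tfrac12J\zeta)+H(z-\tfrac12J\zeta)\big).
\]
Fix a compact set $K\subset\R^{2d}$. For $|t|\le t_0$ with $t_0$ small, solve
\[
\partial_tS_t+\ell(z,\nabla S_t)=0,\qquad S_0=0
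\]
near $K$, and cut off the solution outside a neighborhood of $K$. After decreasing $t_0$, Lemma \ref{SCHUR} applies to $S_t$. Since $\ell$ is even in $\zeta$, $S_t$ is odd in $t$. Since $\ell(z,-t\nabla H)=H+\kappa^3t^2+O(t^4)$, we have near $K$
\begin{equation}\label{STAYLOR}
S_t=-tH+D_t,\qquad D_t=-\tfrac13\kappa^3t^3+t^5\widetilde D(t,z),
\end{equation}
with $\widetilde D$ smooth. For an eigenfunction $\psi$, put
\[
\Lambda_t(a)=\int a\,e^{i(S_t+tE)/\hbar}\,W_\psi\,dz .
\]

\begin{prop}\label{CONSERVE}
There are $C$ and $N$ such that, for $|t|\le t_0$ and all smooth $a$ supported in $K$,
\[
|\Lambda_t(a)-\Lambda_0(a)|\le C(t^2+\hbar^2)\|a\|_{C^N}.
\]
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ on a large ball. By \eqref{AGMON}, both $\|\chi\psi-\psi\|$ and $\|(\Hh-E)\chi\psi\|$ are $O(\hbar^\infty)$. Replacing $\psi$ by $\chi\psi$ changes $W_\psi$ uniformly by $O(\hbar^\infty)$. We may then alter $V$ outside a still larger ball so that it has compact support. This does not affect $S_t$.

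Let $\mathcal L$ be the semiclassical Weyl quantization of $\ell$ on $\R^{2d}$. With $D=-i\partial$,
\[
\mathcal L=\tfrac12|\xi|^2-\tfrac{\hbar^2}8\Delta_x+\tfrac12V(x+\tfrac\hbar2D_\xi)+\tfrac12V(x-\tfrac\hbar2D_\xi).
\]
The Weyl composition formula says that $\Op(\mathcal Lb)=\frac12\big(\Hh\Op(b)+\Op(b)\Hh\big)$. By \eqref{MOYAL},
\begin{equation}\label{STAR}
\int\big((\mathcal L-E)b\big)\,W_\psi\,dz=O(\hbar^\infty)\|b\|_{L^1}.
\end{equation}
The standard action of a pseudodifferential operator on a WKB function gives
\begin{gather*}
\mathcal L(ae^{iS_t/\hbar})=e^{iS_t/\hbar}\big(\ell(z,\nabla S_t)\,a+\hbar a_1\big),\\
a_1=-i\big(X\cdot\nabla a+\tfrac12(\operatorname{div}X)\,a\big)+\hbar a_2 .
\end{gather*}
Here $X(z)=\partial_\zeta\ell(z,\nabla S_t(z))$, and $a_2$ is a Schwartz function with $\|a_2\|_{C^{2d+1}}\le C\|a\|_{C^N}$. Because $\partial_\zeta\ell(z,0)=0$, the field $X$ and its derivatives are $O(|t|)$. Hence $\|a_1\|_{C^{2d+1}}\le C(|t|+\hbar)\|a\|_{C^N}$.

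By the Hamilton--Jacobi equation and \eqref{STAR},
\[
\partial_t\Lambda_t(a)=\frac i\hbar\Lambda_t\big((E-\ell(z,\nabla S_t))\,a\big)=i\Lambda_t(a_1)+O(\hbar^\infty)\|a\|_{C^0}.
\]
Apply Lemma \ref{SCHUR} and integrate in $t$.
\end{proof}

The next statement contains both of the regimes we need.

\begin{prop}\label{TWOSCALE}
Fix a smooth function $a$ supported in $K$. Let $\hbar^{2/3}\le r\le t_0^2/4$ and $|y|\le1$, and put $\nu=\hbar r^{-3/2}\le 1$ and $t=y\sqrt r$. There is $M$ such that, uniformly in these parameters and in $\tau\in\R$,
\[
\Lambda_t\big(a\,e^{i\tau(E-H)/r}\big)=\int a\,e^{i\Theta}\,W_\psi\,dz+O\big(r(1+|\tau|)^M\big),
\]
where $\Theta=\kappa^3\big(y^2\tau+\nu y\tau^2+\tfrac13\nu^2\tau^3\big)$.
\end{prop}

\begin{proof}
Put $s=\hbar\tau/r=\nu\sqrt r\,\tau$, and suppose first that $|t+s|\le t_0$. The left side is exactly
\[
\Lambda_{t+s}\big(a\,e^{i(D_t-D_{t+s})/\hbar}\big).
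\]
We have $\kappa^3((t+s)^3-t^3)/3\hbar=\Theta$. So by \eqref{STAYLOR}, in $C^N(K)$,
\[
\hbar^{-1}(D_t-D_{t+s})=\Theta+O\big(\hbar^{-1}|s|(|t|+|s|)^4\big)=\Theta+O\big(r(1+|\tau|)^5\big).
\]
Thus the amplitude has $C^N$ norm bounded by a power of $1+|\tau|$, and it differs from $ae^{i\Theta}$ by $r$ times such a power. Also $(t+s)^2+\hbar^2\le Cr(1+|\tau|)^2$. The claim follows from Proposition \ref{CONSERVE} and Lemma \ref{SCHUR}.

If $|t+s|>t_0$, then $\hbar^{1/3}|\tau|\ge|s|\ge t_0/2$. By \eqref{MOYAL} both integrals are $O(\hbar^{-d})$, which is $O(\hbar|\tau|^{3d+3})$. Since $\hbar\le r$, the claim holds again.
\end{proof}

\subsection{Proof of Theorem \ref{AIRY}}
Take $r=\hbar^{2/3}$ and $y=0$ in Proposition \ref{TWOSCALE}, and replace $\tau$ by $-\tau$. This gives
\[
\int a\,e^{i\tau(H-E)/\hbar^{2/3}}W_\psi\,dz=\int a\,e^{-i\kappa^3\tau^3/3}\,W_\psi\,dz+O\big(\hbar^{2/3}(1+|\tau|)^M\big).
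\]
Multiply by $\hat\theta(\tau)/2\pi$, integrate in $\tau$, and use \eqref{THETAK}. \qed

\subsection{Proof of Theorem \ref{MASS}}
The set $A_{E,r}$ increases with $r$, so it suffices to treat $r\le r_0$ for a small fixed $r_0$. We keep the notation $\nu=\hbar r^{-3/2}$, so that $\nu\le L^{-3/2}$.

Let $a_0$ be as in Lemma \ref{BUMP} and $K=\supp a_0$. On $K$ we have $0<k_0\le\kappa^3\le k_1$. Choose $\gamma\in(0,\frac12]$ with $4\gamma^2k_1\le\frac12$. Choose $\eta\in C_c^\infty((0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $[\gamma^2k_0,\frac12]$. Put
\[
\chi=a_0\,\eta\Big(\frac{E-H}r\Big).
\]
This function is supported in $A_{E,r}$. In Proposition \ref{TWOSCALE}, replacing $\Theta$ by $\kappa^3y^2\tau$ costs $\nu$ times a power of $1+|\tau|$, by Lemma \ref{SCHUR}. Integrating against $\hat\eta(\tau)/2\pi$ therefore gives
\[
\Lambda_{y\sqrt r}(\chi)=\int a_0\,\eta(y^2\kappa^3)\,W_\psi\,dz+O(r+\nu).
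\]
In particular,
\begin{equation}\label{TWOVALUES}
\Lambda_0(\chi)=O(r+\nu),\qquad \Lambda_{y\sqrt r}(\chi)=\int a_0W_\psi\,dz+O(r+\nu)\quad(\gamma\le y\le2\gamma).
\end{equation}

Fix $\varrho\in C_c^\infty((\gamma,2\gamma))$ with $\varrho\ge0$ and $\int\varrho=1$, and set
\[
u(z)=\int\varrho(y)\,e^{i(S_{y\sqrt r}(z)+y\sqrt rE)/\hbar}\,dy .
\]
By \eqref{STAYLOR}, the second $y$-derivative of the phase is $-\nu^{-1}(2y\kappa^3+O(r))$. If $r_0$ is small, van der Corput's lemma gives $|u|\le C_1\nu^{1/2}$ on $K$. Hence the function
\[
b=\chi\cdot\big(C_1\nu^{1/2}-\operatorname{Re}u\big)
\]
is supported in $A_{E,r}$ and satisfies $0\le b\le2C_1\nu^{1/2}$. By \eqref{TWOVALUES} and Lemma \ref{BUMP},
\[
\int b\,W_\psi\,dz\le-c_0+O(r+\nu)\le-c_0/2,
\]
provided $r_0$ is small and $L$ is large. The negative part of $W_\psi$ thus has mass at least $c_0/(4C_1\nu^{1/2})$ in $A_{E,r}$. Since $\nu^{-1/2}=r^{3/4}\hbar^{-1/2}$, this is the theorem. \qed

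\section{Sign changes of functions with a spectral gap}\label{GAP}

In this section there is no semiclassical parameter, and constants depend only on $n$ and $A$. The \emph{spectrum} of a function is the support of its Fourier transform. A bounded function $g$ on $\R^n$ with spectrum in $\{|\zeta|\le B\}$ is entire, and it satisfies the classical inequalities
\begin{equation}\label{BERN}
|g(x+iy)|\le e^{B|y|}\|g\|_\infty,\qquad \|\nabla g\|_\infty\le B\|g\|_\infty,\qquad \|g\|_\infty\le C_nB^n\|g\|_1 .
\end{equation}

We need the following estimate of Sturm--Hurwitz type. Its quantitative form makes it stable under exponentially small perturbations. The proof combines two standard devices, the extremal property of Christoffel functions \cite{Ne} and Mahler's measure \cite{Mah}.

\begin{prop}\label{SIGNS}
Let $n\ge1$ and $A>1$. There is $C_0$ with the following property. Let $R\ge2$ be an integer, and let $f:\R^n\to[-1,1]$ be continuous, with spectrum in $\{1\le|\zeta|\le A\}$ and $|f(0)|\ge e^{-R}$. Then $B(0,C_0R)$ contains at least $R^n/C_0$ disjoint balls, each of which contains
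\begin{itemize}
\item a ball of radius $1/C_0$ on which $f\ge e^{-C_0R}$, and
\item a ball of radius $1/C_0$ on which $f\le-e^{-C_0R}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: flattening $f$.} Put
\[
\omega(x)=\prod_{j=1}^n\Big(\frac{\sin(x_j/8nR)}{x_j/8nR}\Big)^{2R}.
\]
Since $|\sin s/s|\le2/(1+|s|)$, we have
\begin{equation}\label{OMEGA}
|\omega(x)|\le(16n)^{2nR}\prod_j(1+|x_j|/R)^{-2R}.
\end{equation}
Let $\mathcal U$ be the space of functions $u=P\omega$, where $P$ is a real polynomial of degree less than $R$ in each variable. It has dimension $R^n$. Its elements are bounded and square integrable, and have spectrum in $\{|\zeta|\le\frac14\}$.

Give $\mathcal U$ the norm $\|u\|_f^2=\int u^2|f|$. This is a norm because $f$ is analytic and not identically zero. Choose an orthonormal basis $(u_k)$ and put
\[
\mathcal K(x)=\sum_ku_k(x)^2=\max_{\|u\|_f=1}u(x)^2,\qquad F=\mathcal Kf .
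\]
If $\|u\|_f=1$, then $u^2f$ has $L^1$ norm one and spectrum in $\{|\zeta|\le A+1\}$. So $\|u^2f\|_\infty\le C_1$ by \eqref{BERN}. We conclude that
\begin{equation}\label{FLAT}
\|F\|_\infty\le C_1,\qquad \int|F|=R^n,\qquad \supp\hat F\subset\{\tfrac12\le|\zeta|\le A+1\}.
\end{equation}

\emph{Step 2: the size of $\mathcal K$.} For an entire function $g\not\equiv0$, let $\mathcal M(g)$ be the exponential of the mean of $\log|g|$ over the torus $|z_1|=\dots=|z_n|=R$. Then $\mathcal M$ is multiplicative, and $\mathcal M(g)\ge|g(0)|$ by subharmonicity. For the polynomials $P$ above,
\begin{equation}\label{MAHLER}
|P(x)|\le\mathcal M(P)\prod_j(1+|x_j|/R)^R .
\end{equation}
In one variable this follows from Jensen's formula and $|x-\lambda|\le\max(R,|\lambda|)(1+|x|/R)$. The general case follows one variable at a time.

Let $u=P\omega$ with $\|u\|_f=1$. Since $\omega(0)=1$ and $|f(0)|\ge e^{-R}$, \eqref{BERN} gives
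\[
\mathcal M(P)^2e^{-R}\le\mathcal M(u^2f)\le C_1e^{(A+1)\sqrt nR}.
\]
Together with \eqref{OMEGA} and \eqref{MAHLER}, this yields
\begin{equation}\label{KBOUND}
\mathcal K(x)\le e^{C_2R}\prod_j(1+|x_j|/R)^{-2R}.
\end{equation}
Let $Q=[-L_0R,L_0R]^n$. Since $\int_\R(1+|s|/R)^{-R}ds\le4$, we get
\[
\int_{\R^n\setminus Q}|F|\le4^ne^{C_2R}(1+L_0)^{-R}\le\tfrac12
\]
for a suitable constant $L_0$. Hence $\int_Q|F|\ge R^n/2$. Put $\delta=\frac14(2L_0)^{-n}$ and $X=Q\cap\{|F|\ge\delta\}$. The set $Q\setminus X$ contributes at most $R^n/4$ to this integral. By \eqref{FLAT},
\begin{equation}\label{XVOL}
\Vol(X)\ge R^n/4C_1 .
\end{equation}

\emph{Step 3: both signs occur near each point of $X$.} Fix a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on the unit ball and with spectrum in $\{|\zeta|<\frac12\}$. By \eqref{FLAT},
\[
\int F(y)\,\varphi(y-x)\,dy=0\qquad\text{for all }x .
\]
Let $x\in X$, and suppose that $F(x)\ge\delta$; the other case is symmetric. By \eqref{BERN}, $F\ge\delta/2$ on a ball of fixed radius around $x$. This ball contributes at least a constant $\delta_1>0$ to the integral. Choose $L_1\ge1$ with $C_1\int_{|y|>L_1}\varphi\le\delta_1/2$. Then $F\le-\delta_1/(2\int\varphi)$ at some point of $B(x,L_1)$. By \eqref{BERN} again, $B(x,L_1+1)$ contains two balls of fixed radius on which $F\ge\delta_2$ and $F\le-\delta_2$ respectively, where $\delta_2>0$ is a constant.

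Since $0\le\mathcal K\le e^{C_2R}$, on these balls $f$ has the sign of $F$ and $|f|\ge\delta_2e^{-C_2R}$. Finally, by \eqref{XVOL}, a maximal $(2L_1+2)$-separated subset of $X$ has at least $cR^n$ points. The balls of radius $L_1+1$ around these points have the required properties.
\end{proof}

\section{Exponential localization and the proofs of Theorems \ref{MAIN} and \ref{LOCAL}}

\subsection{Midpoints and the spectral gap}
The following proposition concerns arbitrary states. It can be read as a semiclassical form of Hudson's theorem: a failure of convexity in the microsupport of $\psi$ produces a negativity set of macroscopic size.

\begin{prop}\label{HUDSON}
Let $\beta>0$ and $0<\rho<L$. There are $\epsilon,c,\hbar_0>0$ such that the following holds for $\hbar\le\hbar_0$. Let $\psi\in L^2(\R^d)$ be a unit vector, let $|z_0|\le L$, and suppose that
\begin{enumerate}
\item[(i)] $\int_{|w|\ge L}|T\psi|^2\,dw\le e^{-\beta/\hbar}$,
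\item[(ii)] $|T\psi|\le e^{-\beta/\hbar}$ on $B(z_0,\rho)$,
\item[(iii)] $|T\psi(z_0+v)\,T\psi(z_0-v)|\ge e^{-\epsilon/\hbar}$ for some $v$.
\end{enumerate}
Then \eqref{OSC} holds with $U=B(z_0,\rho)$.
\end{prop}

\begin{proof}
The function $G(z)=W_\psi(z)e^{-|z-z_0|^2/\hbar}$ has the same sign as $W_\psi$. By \eqref{MOYAL} and \eqref{CROSS}, its Fourier transform satisfies
\begin{equation}\label{CHORD}
|\hat G(2Jv/\hbar)|=2^{-d}\,|T\psi(z_0+v)|\,|T\psi(z_0-v)|\qquad(v\in\R^{2d}).
\end{equation}
Let $f$ be the real function whose Fourier transform equals $\hat G$ on $\{2\rho\le\hbar|\zeta|\le4L\}$ and vanishes elsewhere. Use (ii) for $|v|<\rho$, and use (i) with Cauchy--Schwarz for $|v|>2L$. This gives
\begin{equation}\label{GAPERR}
\|G-f\|_\infty\le C\hbar^{-2d}e^{-\beta/\hbar}.
\end{equation}
In particular $\|f\|_\infty\le\hbar^{-d}$, by \eqref{MOYAL}.

Let $C_0$ be the constant of Proposition \ref{SIGNS} for $n=2d$ and $A=2L/\rho$. We may assume $C_0\ge3$. Choose $\epsilon>0$ with $3C_0\epsilon<\min(\beta,\rho^2)$. By (iii) and \eqref{CHORD}, $\|G\|_1\ge2^{-d}e^{-\epsilon/\hbar}$. By \eqref{MOYAL}, the region $|z-z_0|\ge\rho/2$ contributes at most $2^de^{-\rho^2/8\hbar}$ to this norm. So there is $z_1\in B(z_0,\rho/2)$ with $|G(z_1)|\ge ce^{-\epsilon/\hbar}$.

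Put
\[
f_1(y)=\hbar^df\Big(z_1+\frac{\hbar y}{2\rho}\Big),\qquad R=\lceil2\epsilon/\hbar\rceil .
\]
For small $\hbar$, the function $f_1$ satisfies the hypotheses of Proposition \ref{SIGNS}. Moreover $C_0R\le3C_0\epsilon/\hbar$. Hence the ball $|y|<C_0R$ is mapped into $B(z_0,\rho)$, and $\hbar^d\|G-f\|_\infty<e^{-C_0R}$ by \eqref{GAPERR}. It follows that $B(z_0,\rho)$ contains at least $c\hbar^{-2d}$ disjoint balls, each containing a ball of radius $c\hbar$ on which $W_\psi>0$ and one of the same radius on which $W_\psi<0$.

This proves the two volume bounds. For each such pair of small balls, every segment from one to the other parallel to the line of centers contains a zero of $W_\psi$. The orthogonal projection of these zeros along that line covers a $(2d-1)$-dimensional ball of radius $c\hbar$. So each pair contributes at least $c\hbar^{2d-1}$ to the nodal measure, and the total is at least $c\hbar^{-1}$.
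\end{proof}

\subsection{Localization of eigenfunctions}
The next lemma is a case of analytic microlocal ellipticity \cite[Chapter 4]{Mz}. We include a proof because we need it uniformly in the momentum.

\begin{lem}\label{ELLIPTIC}
Suppose that $V$ is real analytic, and let $\delta>0$. There are $\beta,L>0$ such that, for small $\hbar$, every eigenfunction satisfies
\[
|T\psi(w)|\le e^{-\beta/\hbar}\quad\text{if }|H(w)-E|\ge\delta,\qquad\int_{|w|\ge L}|T\psi|^2\,dw\le e^{-\beta/\hbar}.
\]
\end{lem}

\begin{proof}
Let $w=(q,p)$ with $|H(w)-E|\ge\delta$. By \eqref{AGMON} we may assume $|q|\le C$, and then $|H(w)-E|\ge c(1+|p|^2)$. Write $g_w=(\pi\hbar)^{-d/4}e^{i\varphi/\hbar}$, so that $\nabla\varphi=p+i(x-q)$. For any smooth function $a$,
\[
(\Hh-E)(ag_w)=g_w\,b\,(1-\mathcal R)a,
\]
where
\[
b=\tfrac12(\nabla\varphi)^2+V-E,\qquad \mathcal R=b^{-1}\big(i\hbar\nabla\varphi\cdot\nabla-\tfrac{\hbar d}2+\tfrac{\hbar^2}2\Delta\big).
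\]
We have $b(q)=H(w)-E$. So there is $\rho>0$, independent of $w$, such that $b$ is holomorphic and $|b|\asymp1+|p|^2$ on the complex polydisc of radius $2\rho$ around $q$.

Let $j_0=\lfloor\gamma/\hbar\rfloor$, and shrink the polydisc by $\rho/j_0$ at each application of $\mathcal R$. By Cauchy's estimates, each application multiplies the supremum by at most $C(\gamma+\gamma^2)$. This is less than $e^{-1}$ if $\gamma$ is small. Hence $a=\sum_{j<j_0}\mathcal R^j(b^{-1})$ satisfies
\[
|a|\le C(1+|p|^2)^{-1},\qquad |b(1-\mathcal R)a-1|=|b\,\mathcal R^{j_0}(b^{-1})|\le Ce^{-j_0}
\]
on the polydisc of radius $\rho$. Let $\chi$ be a cutoff supported in $B(q,\rho/2)$ and equal to $1$ on $B(q,\rho/4)$. Since $g_w$ is exponentially small outside the latter ball,
\[
\|(\Hh-E)(\chi ag_w)-g_w\|\le Ce^{-c/\hbar}.
\]
Pairing with $\psi$ proves the first bound.

Now take $L$ so large that $H-E\ge\delta$ for $|w|\ge L$, and split the integral at $|w|=e^{\beta/(2d\hbar)}$. The inner part is $O(e^{-\beta/\hbar})$ by the first bound. The outer part is $O(e^{-\beta/(d\hbar)})$ by \eqref{MOMENT}. Decreasing $\beta$ gives the second bound.
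\end{proof}

\subsection{Proof of Theorem \ref{LOCAL}}
Choose $\rho>0$ so that the closed ball of radius $2\rho$ around $z_0$ lies in $U$ and misses $\Sigma_{E_0}$. Then $|H-E_\hbar|\ge\delta$ on this ball, for some $\delta>0$ and all small $\hbar$.

Since $w_\pm\in\supp\mu$, we have $\int_{B(w_\pm,\rho)}|T\psi|^2\ge c\hbar^d$ for small $\hbar$. So there are points $w'_\pm\in B(w_\pm,\rho)$, depending on $\hbar$, with $|T\psi(w'_\pm)|\ge c\hbar^{d/2}$. Their midpoint $z_0'$ lies in $B(z_0,\rho)$.

Apply Proposition \ref{HUDSON} at $z_0'$, with $L$ large. Hypotheses (i) and (ii) follow from Lemma \ref{ELLIPTIC}. Hypothesis (iii) holds with $v=\frac12(w'_+-w'_-)$ once $\hbar$ is small. Since $B(z_0',\rho)\subset U$, we obtain \eqref{OSC}. The last assertion of the theorem follows from Lemma \ref{CLASSICAL}(iii). \qed

\subsection{Completion of the proof of Theorem \ref{MAIN}}

\subsubsection{The lower bounds}
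Suppose that no constants $c,\hbar_0$ work. Then there is a sequence of eigenfunctions with $\hbar\to0$ whose $j$th term violates \eqref{OSC} with $c=1/j$. Pass to a subsequence with a semiclassical measure $\mu$ on $\Sigma_{E_0}$.

By Lemma \ref{CLASSICAL}(i) there is $w\in\supp\mu$ with $\kappa(w)>0$. The points $w_\pm=\Phi^{\pm t}w$ also lie in $\supp\mu$. By Lemma \ref{CLASSICAL}(ii), their midpoint lies in $A_{E_0,r}$ for small $t>0$. A small ball around this midpoint is contained in $A_{E_\hbar,r}$ for all small $\hbar$. Theorem \ref{LOCAL} applied to this ball gives a contradiction. This proves \eqref{OSC}, and with it the lower bound in \eqref{YAU}.

\subsubsection{Analytic continuation of $W_\psi$}
Now assume \eqref{UNIF}. Put $V_1=V-\min V+1$ and $E_1=E-\min V+1$, and define
\[
\|u\|_*^2=\tfrac{\hbar^2}2\|\nabla u\|^2+\int V_1|u|^2 .
\]
Fix a coordinate $x_j$ and let $\psi_k=\partial_j^k\psi/k!$. Differentiating the eigenvalue equation gives
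\[
\big(-\tfrac{\hbar^2}2\Delta+V_1\big)\psi_k=E_1\psi_k-\sum_{l=1}^k\frac{\partial_j^lV}{l!}\,\psi_{k-l}.
\]
We have $|\partial_j^lV|/l!\le C^lV_1$ for $l\ge1$, and $\|\psi_k\|\le\sqrt2\,(\hbar k)^{-1}\|\psi_{k-1}\|_*$. Pair the equation with $\psi_k$, inserting cutoffs which tend to $1$. By induction $\|\psi_k\|_*$ is finite, and
\[
\|\psi_k\|_*\le\frac C{\hbar k}\|\psi_{k-1}\|_*+\sum_{l=1}^kC^l\|\psi_{k-l}\|_* .
\]
With this $C$, let $m_k=\max_{l\le k}(4C)^{-l}\|\psi_l\|_*$. The inequality gives $m_k\le\max(1,(\hbar k)^{-1})\,m_{k-1}$. Hence $m_k\le e^{1/\hbar}m_0$ for all $k$, where $m_0=\sqrt{E_1}$.

Summing the exponential series, we find $\|e^{\delta|D_j|}\psi\|\le Ce^{1/\hbar}$ for a fixed $\delta>0$. Since $\|e^{\mp\delta D_j}g_w\|=e^{(\mp\delta p_j+\delta^2/2)/\hbar}$, it follows that $|T\psi(q,p)|\le e^{(C-\delta|p_j|)/\hbar}$ for each $j$. Combining this with \eqref{AGMON} and decreasing $\delta$, we get
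\[
|T\psi(w)|\le e^{(C-\delta|w|)/\hbar}\qquad(w\in\R^{2d}).
\]
By \eqref{CROSS}, for complex $z$,
\[
|W_{g_w,g_{w'}}(z)|\le(\pi\hbar)^{-d}\exp\big(\hbar^{-1}|\operatorname{Im}z|^2+\hbar^{-1}|\operatorname{Im}z|\,|w-w'|\big).
\]
So \eqref{EXPAND} extends $W_\psi$ holomorphically to $|\operatorname{Im}z|<\delta/2$, and there $|W_\psi|\le e^{C/\hbar}$.

\subsubsection{The upper bound}
By Lemma \ref{BUMP}, $|W_\psi(z_1)|\ge c$ at some point $z_1$ of a fixed bounded set. Cover $B_E$ by a bounded number of balls of radius $\rho=\delta/200$. For each ball, apply the two constants theorem on the complex line through $z_1$ and its center. This shows that the ball contains a real point at which $|W_\psi|\ge e^{-C/\hbar}$.

We now use \cite[Proposition 6.7]{DF}. It states that if $F$ is holomorphic on the ball $|z|<2$ in $\C^n$ and $|F(0)|\ge e^{-\alpha}\sup|F|$ with $\alpha>1$, then the real zeros of $F$ in $|x|<1/20$ have $\haus^{n-1}$ measure at most $C_n\alpha$. Apply this at each of the points just found, after rescaling by $40\rho$, with $\alpha=C/\hbar$. Summing over the balls gives the upper bound in \eqref{YAU}. \qed

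\section{Example: the isotropic harmonic oscillator}\label{ISOHO}

Let $V=\frac12|x|^2$. On $\Sigma_E$ we have $\kappa=(E/4)^{1/3}$, so the scale in Theorem \ref{AIRY} agrees with that of \cite{HZ20}. Write $z=(z_1,z')$ with $z_1=(x_1,\xi_1)$, and put $H_1=\frac12|z_1|^2$. The $n$th Hermite function $h_n$ has energy $E_n=\hbar(n+\frac12)$ and Wigner function
\[
W_n(z_1)=\frac{(-1)^n}{\pi\hbar}\,e^{-2H_1/\hbar}L_n(4H_1/\hbar),
\]
where $L_n$ is the Laguerre polynomial.

\subsection{Sharpness}
Take $\psi=h_n\otimes h_0\otimes\dots\otimes h_0$ with $E\in I$. Then
\[
W_\psi(z)=W_n(z_1)\,(\pi\hbar)^{1-d}e^{-|z'|^2/\hbar}.
\]
The standard bounds for Laguerre functions \cite[Lemma 1.5.3]{Th} give
\[
|W_n|\le C\hbar^{-1/2}\big(H_1^{-1/4}+|H_1-E_n|^{-1/4}\big).
\]
For fixed $z'$, the condition $z\in A_{E,r}$ confines $H_1$ to an interval of length $r$. Hence
\[
\int_{A_{E,r}}|W_\psi|\,dz\le C\,r^{3/4}\hbar^{-1/2},
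\]
and Theorem \ref{MASS} is sharp for every $d$ and $r$.

The nodal set of $W_\psi$ consists of $n\asymp\hbar^{-1}$ cylinders, in agreement with \eqref{YAU}. For $d\ge2$ we have $W_\psi=O(\hbar^\infty)$ on $\{|z'|\ge\hbar^{1/3}\}$. So all but a vanishing part of the negativity set in $B_E$ lies where $W_\psi$ is smaller than any power of $\hbar$.

\subsection{Negative values on the energy surface}
For $d\ge2$, take $\psi=h_n\otimes h_1\otimes h_0\otimes\dots\otimes h_0$. All zeros of $L_n$ are less than $4n+2$, so $W_n>0$ when $H_1\ge E_n$. On the other hand, $W_1(0)=-(\pi\hbar)^{-1}$. Therefore $W_\psi<0$ on the closed orbit $\Sigma_E\cap\{z'=0\}$, although $\Ai(0)>0$. Thus the test function $a$ in Theorem \ref{AIRY} cannot be replaced by evaluation at a point.

\end{document}
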